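\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\A}{\mathcal{A}}
\renewcommand{\paragraph}[1]{\vspace{0.15cm}\noindent{\bf #1}:}

\title{Tight Bounds for Syndrome Extraction Depth via Staggering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, up to lower-order terms, the worst-case depth of syndrome extraction for CSS codes, in the standard model with one ancilla per check. For these codes, this answers the worst-case form of a question of Zhang et al.\ [2026]. Let $w$ be the maximum check weight, $d$ the maximum qubit degree, and $\Delta=\max\{w,d\}$ the degree of the Tanner graph. We prove the following.
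\begin{itemize}
\item Some CSS codes need depth $w+d-o(\Delta)$, and in particular $2\Delta-o(\Delta)$ when $w=d$. The previous general lower bound was $\Delta$, and recent computer searches on well-known codes found depth $\Delta$ or $\Delta+1$.
\item Every CSS code has a circuit of depth $w+d+o(\Delta)$. The coloration circuit of Tremblay, Delfosse, and Beverland [PRL'22] guarantees $2\max\{w,d\}$.
\item For every CSS code, $R$ consecutive rounds fit in depth $(R+1)\Delta+o(R\Delta)$. For each fixed $R$ this is optimal in the worst case, and the cost per round, $(1+o(1))\Delta$, is optimal for every individual code.
\item Every stabilizer code, CSS or not, has a circuit of depth $O(\Delta)$.
\end{itemize}
\end{abstract}

\section{Introduction and Related Work}

We use the single-ancilla model of syndrome extraction, as formalized in \cite{ZGY26,DMLR26}. A \emph{code} is a list of commuting Pauli operators, called \emph{checks}, on a set of data qubits. Its \emph{Tanner graph} joins each check to the qubits on which it acts nontrivially. Each check $a$ has one ancilla, and each edge $(a,u)$ stands for one \emph{gate}: the ancilla of $a$ controls the Pauli operator that $a$ applies to $u$. A \emph{schedule} of depth $D$ gives each gate a time $t(a,u)\in\{1,\dots,D\}$ such that gates at the same check, or at the same qubit, have different times. It is \emph{valid} if, for all checks $a$ and $b$,
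\begin{equation}\label{eq:parity}
\big|\{u : a \text{ and } b \text{ anticommute on } u,\ t(a,u)<t(b,u)\}\big| \quad\text{is even.}
\end{equation}
We write $\lambda$ for the least depth of a valid schedule. An \emph{$R$-round schedule} is a valid schedule for $R$ copies of each check in which each copy ends before the next copy of the same check begins, so that the ancilla can be reused. Its least depth is $\lambda_R$. Single-qubit gates, measurements, and resets are not counted.

In a \emph{$(w,d)$-code}, each check acts on at most $w$ qubits and each qubit lies in at most $d$ checks. Throughout, $w,d\ge2$ and $\Delta=\max\{w,d\}$. For the smallest choice of $w$ and $d$, this is the maximum degree of the Tanner graph, and then $\lambda_R\ge R\Delta$.

\subsection{Broader Context, and the Price of Ordering}

A quantum memory measures its checks over and over, and its qubits pick up noise in every layer of the measuring circuit. This makes $\lambda$ one of the basic costs of a quantum LDPC code. Zhang et al.~\cite[Section~III]{ZGY26} ask how large it has to be for a general such code.

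Without condition \eqref{eq:parity}, a schedule is an edge coloring of a bipartite graph, and K\H{o}nig's theorem gives depth $\Delta$. The question is thus how much the order of the gates costs. For a \emph{CSS code}, where each check uses only $X$ or only $Z$, the coloration circuit \cite{TDB22} runs all $X$-gates and then all $Z$-gates. Hence $\Delta\le\lambda\le2\Delta$, and these are the general bounds stated in recent work \cite{NRB26}.

The evidence so far favors the lower end of this range. All solver-generated schedules tabulated in \cite{ZGY26,DMLR26} have depth $\Delta$ or $\Delta+1$, and several algebraic families have explicit schedules of nearly this depth \cite{NRB26}. We know of no earlier proof that $\lambda-\Delta$ is unbounded. We show that the worst case lies at the upper end. We also show that the loss is a start-up cost, which repeated syndrome extraction pays only once.

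\subsection{Our Results}

\subsubsection{One Round of a CSS Code}

\begin{theorem}\label{thm:lower}
For all $w,d\ge2$ there is a CSS $(w,d)$-code that satisfies, for every $R\ge1$,
\[
\lambda_R\ \ge\ w+Rd-O\big(R\,w^{1/3}d^{1/2}\log^{1/6}d\big).
\]
In particular, $\lambda\ge w+d-O(\Delta^{5/6}\log^{1/6}\Delta)$.
\end{theorem}

For a CSS code, let $d_X(u)$ and $d_Z(u)$ count the $X$-checks and $Z$-checks at qubit $u$. Let $d^*\le d$ be an upper bound on all of these numbers.

\begin{theorem}\label{thm:upper}
For every CSS $(w,d)$-code and every integer $1\le k\le w$,
\[
\lambda\ \le\ w+\max\Big\{\frac wk,\ d^*,\ d-\frac wk\Big\}+4\sqrt{2w\ln(2\Delta)},
\]
and the last term can be omitted for $k=1$. In particular, $\lambda\le w+d$ if $w\le d$, and $\lambda\le w+d+O(\sqrt{w\log w})$ otherwise.
\end{theorem}

We point out three consequences and complements.
\begin{itemize}
\item The largest value of $\lambda$ over CSS $(w,d)$-codes is $w+d\pm o(\Delta)$. In terms of $\Delta$ alone it is $(2-o(1))\Delta$, so the coloration circuit is asymptotically optimal.
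\item Suppose that each qubit has at most $\Delta/2$ checks of either type, as in the bivariate bicycle codes of \cite{BCG24}. The worst case in this class is $(3/2\pm o(1))\Delta$. To see this, use Theorem~\ref{thm:upper} with $w=d=\Delta$ and $k=2$, and Theorem~\ref{thm:lower} with $w=\Delta$ and $d=\lfloor\Delta/2\rfloor$.
\item The lower bound $2\Delta-o(\Delta)$ survives if we insist on independent checks, constant rate, and linear distance (Section~\ref{sec:good}).
\end{itemize}

\subsubsection{Repeated Rounds}

\begin{theorem}\label{thm:rounds}
For every CSS $(w,d)$-code and every $R\ge1$,
\[
\lambda_R\ \le\ w+d+(R-1)\Delta+O\big(R\,\Delta^{3/4}\log^{1/4}\Delta\big).
\]
\end{theorem}

So the long-run depth per round of \emph{every} CSS code is within a factor $1+o(1)$ of its Tanner degree. Taking $w=d$ in Theorem~\ref{thm:lower} shows that the one additional round is needed too.

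\begin{corollary}
The largest value of $\lambda_R$ over CSS codes of Tanner degree at most $\Delta$ is $(R+1)\Delta\pm O(R\,\Delta^{5/6}\log^{1/6}\Delta)$.
\end{corollary}

\subsubsection{General Stabilizer Codes}

The coloration circuit does not apply when checks mix $X$, $Y$, and $Z$. One can always measure disjoint checks in parallel, batch after batch, but this only gives a bound superlinear in $\Delta$. A short reduction to packet routing gives the right order of magnitude.

\begin{theorem}\label{thm:general}
Every $(w,d)$-code has $\lambda=O(w+d)$.
\end{theorem}

We do not determine the best constant here; Theorem~\ref{thm:lower} only shows that $\lambda/\Delta$ can approach $2$. Note also that all our results concern a fixed list of checks and the depth alone. They say nothing about the circuit-level distance, and their error terms are too large to compete with tuned schedules for small codes.

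\subsection{Related Work, Schedules for Particular Codes}

Bravyi et al.~\cite{BCG24} give depth-$7$ circuits for bivariate bicycle codes with $\Delta=6$, and the solver of \cite{ZGY26} certifies that depth $6$ is impossible for these instances. Durazo Rocha et al.~\cite{DMLR26} use symmetries to find depth-$\Delta$ schedules for other two-block codes and for quantum Tanner codes. Nguyen, Rimbach-Russ, and Bosco \cite{NRB26} construct near-optimal schedules for lifted and balanced products.

The closest precursor of our upper bounds is the left-right circuit of Strikis, Browne, and Beverland \cite{SBB26}. It splits the data qubits in two and staggers the $X$- and $Z$-checks across the parts, and it is close to optimal for product codes. The idea of staggering is theirs. We use many parts, and we choose them by a discrepancy argument that needs no structure in the code. Random offsets combined with the local lemma go back to Leighton, Maggs, and Rao \cite{LMR94}.

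\section{Our Method, in a Nutshell}

\paragraph{Forcing the Qubits into Step} Take a $Z$-check $b$ of weight $w$ whose qubits each have about $d$ $X$-gates. In a schedule of depth close to $\Delta$, with $w=d$, these qubits are almost never idle. As the gates of $b$ have different times, $b$ must then come early on some of its qubits and late on others. We build a code in which this is impossible: for some $b$, nearly all its qubits perform about the same number of $X$-gates before meeting $b$. These qubits can reach $b$ at $w$ different times only if each has about $w$ idle steps.

In our code, every $X$-check $a$ meets every $Z$-check $b$ in exactly two qubits $u$ and $v$. By \eqref{eq:parity}, $a$ precedes $b$ on both or on neither. If $b$ is late on some qubits $v$ and early on others, then the time of $a$ at $u$ has to be correlated with the identity of $v$. But $u$ lies in many $Z$-checks, each pointing to a different qubit of $a$, and these qubits behave like independent random variables. A single time cannot be well correlated with all of them. A maximal inequality makes this precise.

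\paragraph{Staggering} For the upper bounds, each data qubit receives an offset between $0$ and about $w$, and then performs its gates in about $d$ consecutive steps. Fractionally, it is clear what to do: spread each qubit evenly over all offsets, so that each ancilla receives at most one unit of work per step. We round this to one offset per qubit while nearly preserving the load of every check. Bipartite edge coloring then removes the remaining collisions.

\section{Preliminaries}

\paragraph{Validity} We recall where \eqref{eq:parity} comes from; see \cite{ZGY26,DMLR26}. Two gates commute unless they apply anticommuting Paulis to the same data qubit. In that case, exchanging them creates a controlled-$Z$ between the two ancillas, which commutes with all gates. Sorting the circuit check by check therefore leaves such a coupling on exactly the pairs that violate \eqref{eq:parity}.

We identify a check with its support. Two checks commute, so they anticommute on an even number of qubits. This gives the following.

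\begin{lemma}\label{lem:consistent}
A schedule is valid if, among any two checks, one comes first on all qubits where the two anticommute.
\end{lemma}

\paragraph{Edge Coloring} We use a refinement of the theorems of K\H{o}nig and Galvin.

\begin{lemma}[Borodin, Kostochka, and Woodall \cite{BKW97}]\label{lem:bkw}
If each edge $xy$ of a bipartite graph has a list of at least $\max\{\deg x,\deg y\}$ colors, then the graph has a proper edge coloring from these lists.
\end{lemma}

\paragraph{Balanced Partitions} The local lemma \cite{AS16} states that bad events of probability at most $p$ can all be avoided if each is mutually independent of all but $m$ others and $ep(m+1)\le1$.

\begin{lemma}\label{lem:partition}
Consider a finite family of sets of size at most $s\le\Delta$, with each element in at most $\Delta$ sets, and let $1\le k\le\Delta$. The elements can be labeled by $[k]=\{1,\dots,k\}$ so that, for each interval $I\subseteq[k]$, each set has at most $s|I|/k+\sqrt{2s\ln(2\Delta)}$ elements with label in $I$.
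\end{lemma}
\begin{proof}
Choose the labels independently and uniformly. By Hoeffding's inequality, a given set violates the bound for a given interval with probability at most $(2\Delta)^{-4}$. So it violates some bound with probability at most $1/(16\Delta^2)$. Each set meets fewer than $\Delta^2$ others, and the local lemma applies.
\end{proof}

\section{The Lower Bound}\label{sec:lower}

This section proves Theorem~\ref{thm:lower}. We first analyze a three-parameter family of codes, and then choose the parameters in Section~\ref{sec:wrapup}.

\subsection{A Code Whose Qubits Move in Step}

\begin{lemma}\label{lem:main}
Let $N\ge1$ and $r,M\ge2$ be integers with $M\ge25r^2\ln M$. There is a CSS code whose $X$-checks have weight $r$, whose $Z$-checks have weight $2N$, and whose qubits each lie in $M$ $X$-checks and $r-1$ $Z$-checks, such that for every $R\ge1$,
\[
\lambda_R\ \ge\ RM+2N-18R\Big(\frac{M^2N}{r-1}\Big)^{1/3}.
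\]
\end{lemma}

\paragraph{Roadmap} Step 1 chooses the $X$-checks at random and records the pseudorandom property that we need. Step 2 shows that, in any valid schedule, some $Z$-check has nearly the same position on most of its qubits. Step 3 turns this into a bound on the depth.

The qubits form $r$ disjoint sets $V_1,\dots,V_r$ of size $N$. For each unordered pair $\{i,j\}$ there is a $Z$-check $b_{ij}=b_{ji}$ on $V_i\cup V_j$. The $X$-checks form a multiset $\A$ of \emph{transversals}, that is, tuples $a=(a_1,\dots,a_r)\in V_1\times\dots\times V_r$. A transversal meets $b_{ij}$ in the two qubits $a_i$ and $a_j$, so all checks commute. Means and variances of functions on $V_j$ refer to the uniform distribution.

\begin{definition}[Tests]
A \emph{test} $T$ consists of an index $i\in[r]$, a function $P_j\colon V_j\to[0,1]$ for each $j\ne i$, and a linear order $\prec_u$ on $[r]\setminus\{i\}$ for each $u\in V_i$. With $f_j=P_j-\E P_j$, we put
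\[
\|T\|=\Big(\sum_{j\ne i}\Var P_j\Big)^{1/2}
\qquad\text{and}\qquad
F_T(a)=\max_{I}\ \sum_{j\in I}f_j(a_j),
\]
where $a$ is a transversal and $I$ ranges over the initial segments of $\prec_{a_i}$, including the empty one.
\end{definition}

\paragraph{Step 1, Choosing the $X$-Checks} For a uniformly random transversal, $F_T$ has mean at most $2\|T\|$. We need a small family of transversals that nearly shares this property.

\begin{lemma}\label{lem:mixing}
There is a multiset $\A$ of $NM$ transversals, with each qubit in exactly $M$ of them, such that every test $T$ satisfies
\[
\frac1{NM}\sum_{a\in\A}F_T(a)\ \le\ 2\|T\|+2.
\]
\end{lemma}
\begin{proof}
For $m\in[M]$ and $j\in[r]$, choose independent uniform bijections $\pi_{m,j}\colon[N]\to V_j$. Let $\A$ consist of the transversals $(\pi_{m,1}(x),\dots,\pi_{m,r}(x))$ for $m\in[M]$ and $x\in[N]$. Each qubit lies in exactly $M$ of them.

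Fix a test $T$ with index $i$, let $\Phi=\sum_{a\in\A}F_T(a)$, and condition on $\pi_{1,i},\dots,\pi_{M,i}$. For each member $a$ of $\A$, the order $\prec_{a_i}$ is now fixed, and the coordinates $a_j$ with $j\ne i$ are independent and uniform. The partial sums of the $f_j(a_j)$ in this order form a martingale whose last term has second moment $\|T\|^2$. Doob's $L^2$ maximal inequality gives $\E F_T(a)\le2\|T\|$. Hence $\E\Phi\le2NM\|T\|$.

Reveal the fewer than $NMr$ values of the remaining bijections one at a time. Exchanging two values of $\pi_{m,j}$, for $j\ne i$, alters coordinate $j$ of two transversals. Two values of $f_j$ differ by at most $1$, so this changes $\Phi$ by at most $2$. For any two possible outcomes of the next revealed value, such an exchange is a bijection between their completions. Thus each step changes the conditional expectation of $\Phi$ by at most $2$, and Azuma's inequality yields
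\begin{equation}\label{eq:azuma}
\Pr\big[\Phi>NM(2\|T\|+1)\big]\ \le\ \exp\Big(-\frac{(NM)^2}{8NMr}\Big)\ \le\ M^{-25Nr/8}.
\end{equation}
The last inequality uses $M\ge25r^2\ln M$. The bound holds under every conditioning, and so also unconditionally.

Call a test \emph{discrete} if all values of its functions are multiples of $1/M$. Since $r\le M-1$, the number of discrete tests is at most $r\,(M+1)^{Nr}r^{Nr}\le M^{3Nr}$. By \eqref{eq:azuma} and a union bound, there is a choice of $\A$ on which $F_T$ has average at most $2\|T\|+1$ for every discrete test.

For an arbitrary test, round each $P_j$ down to multiples of $1/M$. This changes each $f_j$ by at most $1/M$ at every point. So $F_T$ changes by at most $r/M$, and $\|T\|$ by at most $\sqrt r/M$. The claim follows because $r/M+2\sqrt r/M\le1$.
\end{proof}

\paragraph{Step 2, Positions Are Nearly Constant} Fix $\A$ as in Lemma~\ref{lem:mixing}, and fix an $R$-round schedule $t$ for the resulting code. From now on, $b_{ij}$ denotes the first copy of that $Z$-check. Each qubit has $RM$ $X$-gates. For $u\in V_i$ and $j\ne i$, let $P_{ij}(u)$ be the fraction of the $X$-gates at $u$ that precede the gate $(b_{ij},u)$. We call this the \emph{position} of $b_{ij}$ at $u$.

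\begin{lemma}[\textbf{Rigidity Lemma}]\label{lem:rigid}
For all $i\ne j$, the functions $P_{ij}$ on $V_i$ and $P_{ji}$ on $V_j$ have the same mean. Moreover, for every $i$,
\[
\sum_{j\ne i}\Var P_{ji}\ <\ 8.
\]
\end{lemma}
\begin{proof}
Let $a$ be uniformly random among all $RNM$ copies of $X$-checks. Then each $a_j$ is uniform on $V_j$. By \eqref{eq:parity}, the check $a$ precedes $b_{ij}$ either on both $a_i$ and $a_j$ or on neither. Let $o_{ij}(a)$ be $1$ in the first case and $0$ in the second. By the definition of positions,
\begin{equation}\label{eq:cond}
P_{ij}(u)=\E[\,o_{ij}(a)\mid a_i=u\,]
\qquad\text{and}\qquad
P_{ji}(v)=\E[\,o_{ij}(a)\mid a_j=v\,].
\end{equation}
So both functions have mean $\E\,o_{ij}(a)$.

Fix $i$. Define a test $T$ with index $i$ by taking $P_j=P_{ji}$, and letting $\prec_u$ list the indices $j\ne i$ by decreasing time $t(b_{ij},u)$. For every $a$, the set
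\[
\{j\ne i: o_{ij}(a)=1\}=\{j\ne i: t(b_{ij},a_i)>t(a,a_i)\}
\]
is an initial segment of $\prec_{a_i}$. Therefore
\[
\sum_{j\ne i}o_{ij}(a)f_j(a_j)\ \le\ F_T(a).
\]
Now take expectations. By the second identity in \eqref{eq:cond}, the $j$th term on the left has expectation $\E[P_{ji}(a_j)f_j(a_j)]=\Var P_{ji}$. Each member of $\A$ has the same number of copies, so Lemma~\ref{lem:mixing} bounds the expectation on the right. We obtain $\|T\|^2\le2\|T\|+2$, and hence $\|T\|^2\le(1+\sqrt3)^2<8$.
\end{proof}

\paragraph{Step 3, From Positions to Depth} It remains to count the times available to one $Z$-check.

\begin{proof}[Proof of Lemma~\ref{lem:main}]
Let $D$ be the depth of $t$. Sum Lemma~\ref{lem:rigid} over $i$ and average over the $\binom r2$ unordered pairs. This gives a pair with $\Var P_{ij}+\Var P_{ji}<16/(r-1)$. Put $b=b_{ij}$, let $P(u)$ be its position at $u\in V_i\cup V_j$, and let $\mu$ be the common mean of $P_{ij}$ and $P_{ji}$. Then
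\[
\sum_{u\in b}(P(u)-\mu)^2<\frac{16N}{r-1}.
\]
For any $\delta>0$, all but at most $16N/((r-1)\delta^2)$ of the $2N$ qubits of $b$ thus satisfy $|P(u)-\mu|\le\delta$.

At such a qubit, $RM\,P(u)$ $X$-gates come before the gate of $b$, and $RM(1-P(u))$ come after it. Hence
\[
RM(\mu-\delta)+1\ \le\ t(b,u)\ \le\ D-RM+RM(\mu+\delta).
\]
This range does not depend on $u$, and it contains at most $D-RM+2\delta RM$ integers. The gates of $b$ have distinct times, so
\[
D\ \ge\ RM+2N-2\delta RM-\frac{16N}{(r-1)\delta^2}.
\]
With $\delta=\big(N/(M(r-1))\big)^{1/3}$, the two subtracted terms add up to $(2R+16)\big(M^2N/(r-1)\big)^{1/3}$, which proves the lemma.
\end{proof}

\subsection{Wrap-Up: Choosing the Parameters}\label{sec:wrapup}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $r=\lfloor\sqrt{d/(50\ln d)}\rfloor$. If $r<2$, then $d=O(1)$, and a single check of weight $w$ proves the claim. If $r\ge2$ and $w\le r$, then $w\le\sqrt d$, and $d$ $Z$-checks of weight two through a common qubit prove it.

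Otherwise, set $M=d-r$ and $N=\lfloor(w-1)/2\rfloor\ge1$. As $d/2\le M\le d$, we have $25r^2\ln M\le d/2\le M$, and Lemma~\ref{lem:main} applies. Its code has check weights at most $w-1$ and qubit degree $d-1$. Moreover, $RM+2N\ge Rd+w-O(R\sqrt d)$, and
\[
\Big(\frac{M^2N}{r-1}\Big)^{1/3}=O\big(w^{1/3}d^{1/2}\log^{1/6}d\big).\qedhere
\]
\end{proof}

\section{Staggered Schedules}

\subsection{One Round}

We split the qubits into batches and let every qubit perform its $X$-gates before its $Z$-gates. Early batches switch from $X$ to $Z$ early, and late batches switch late.

\begin{lemma}\label{lem:batch}
Let $Q_1,\dots,Q_k$ partition the qubits of a CSS code, and let $\ell,\alpha_i,\beta_i$ be nonnegative integers. Suppose that, for each $i$, every check has at most $\ell$ qubits in $Q_i$, at most $\alpha_i$ in earlier batches, and at most $\beta_i$ in later batches. Then
\[
\lambda\ \le\ \max_{i\in[k]}\ \max_{u\in Q_i}\ \Big(\alpha_i+\max\{\ell,d_X(u)\}+\max\{\ell,d_Z(u)\}+\beta_i\Big).
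\]
\end{lemma}
\begin{proof}
Let $D$ be the right-hand side, and put $\tau_u=\alpha_i+\max\{\ell,d_X(u)\}$ for $u\in Q_i$.

We schedule the $X$-gates of $Q_1,\dots,Q_k$ in this order. When we reach $Q_i$, the list of a gate $(a,u)$ consists of the times in $\{1,\dots,\tau_u\}$ not yet used by $a$. It has at least $\max\{\ell,d_X(u)\}$ entries. In the graph formed by the $X$-gates of $Q_i$, the check $a$ has degree at most $\ell$ and the qubit $u$ has degree $d_X(u)$. So Lemma~\ref{lem:bkw} schedules these gates.

We schedule the $Z$-gates in the reverse order $Q_k,\dots,Q_1$. The list of a gate $(b,u)$ with $u\in Q_i$ consists of the times in $\{\tau_u+1,\dots,D\}$ not yet used by $b$. It has at least $D-\tau_u-\beta_i\ge\max\{\ell,d_Z(u)\}$ entries, so Lemma~\ref{lem:bkw} applies again.

At each qubit, all $X$-gates precede all $Z$-gates. By Lemma~\ref{lem:consistent}, the schedule is valid.
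\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $y=w/k$ and $\eta=\sqrt{2w\ln(2\Delta)}$. Lemma~\ref{lem:partition}, applied to the supports of the checks, gives batches that satisfy the hypothesis of Lemma~\ref{lem:batch} with
\[
\ell=\lfloor y+\eta\rfloor,\qquad \alpha_i=\lfloor(i-1)y+\eta\rfloor,\qquad \beta_i=\lfloor(k-i)y+\eta\rfloor.
\]
For $k=1$, the single batch satisfies it with $\eta=0$. For a qubit $u$, write $x=d_X(u)$ and $z=d_Z(u)$. Its term in Lemma~\ref{lem:batch} is at most
\[
w-y+\max\{y,x\}+\max\{y,z\}+4\eta\ =\ w+\max\{y,\ x,\ z,\ x+z-y\}+4\eta.
\]
As $x,z\le d^*$ and $x+z\le d$, the general bound follows. For the last sentence of the theorem, take $k=\lceil w/d\rceil$, so that $y\le d$.
\end{proof}

\subsection{Repeated Rounds}

The \emph{span} of a check or qubit is the number of time steps from its first gate to its last, inclusive. A schedule with small spans can be restarted before it has ended. To keep the spans of the checks small, we alternate between $X$-gates and $Z$-gates many times.

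\begin{lemma}\label{lem:span}
Let $\eps=(\ln\Delta/\Delta)^{1/4}$. Every CSS $(w,d)$-code has a valid schedule of depth $w+d+O(\eps\Delta)$ in which each check has span at most $w+O(\eps\Delta)$ and each qubit has span at most $d+O(\eps\Delta)$.
\end{lemma}
\begin{proof}
For bounded $\Delta$ the coloration circuit suffices, so assume that $\Delta$ is large. Set
\[
K=\lceil1/\eps\rceil,\qquad L=\lceil\sqrt{\Delta\ln\Delta}\,\rceil,\qquad g=\Big\lfloor\frac d{KL}\Big\rfloor+4,\qquad k=\Big\lceil\frac wL\Big\rceil,\qquad \gamma=\lceil\sqrt{12L\ln\Delta}\,\rceil.
\]
Note that $KL=O(\eps\Delta)$, $\gamma=O(\eps L)$, $\gamma\le L$, and $k+g\le\Delta$.

\paragraph{Ordering the Gates at Each Qubit} Apply Lemma~\ref{lem:partition} with the checks as elements and, for each qubit, the set of checks containing it. This gives each check $a$ a class $\kappa(a)\in[K]$ such that each qubit has at most $d/K+2L$ checks of each class.

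For each qubit $u$ and class $j$, divide the $X$-gates of class $j$ at $u$ into the fewest possible groups of size at most $L$. Do the same with the $Z$-gates. Together, this makes at most $(d/K+2L)/L+2$ groups, and hence at most $g$. Give them distinct numbers in $\{(j-1)g+1,\dots,jg\}$, with the $X$-groups first. Let $p(a,u)$ be the number of the group that contains $(a,u)$.

\paragraph{Choosing the Offsets} Give each qubit an independent uniform offset $\theta_u\in\{0,\dots,k-1\}$, and put the gate $(a,u)$ in \emph{frame} $\theta_u+p(a,u)$. A qubit has at most one group in each frame.

The gates of a check $a$ lie in a fixed window of at most $k+g$ consecutive frames. The number of them in any one frame is a sum of independent indicators with mean at most $w/k\le L$. By Chernoff's bound, it exceeds $L+\gamma$ with probability at most $\exp(-\gamma^2/(3L))\le\Delta^{-4}$. So $a$ has such an overloaded frame with probability at most $\Delta^{-3}$. This event depends only on the offsets of the qubits of $a$, and $a$ meets fewer than $\Delta^2$ other checks. By the local lemma, we can fix offsets with no overloaded frame.

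\paragraph{Scheduling the Frames} The gates of a frame now form a bipartite graph of maximum degree at most $L+\gamma$. By K\H{o}nig's theorem they fit in $L+\gamma=(1+O(\eps))L$ steps. We run the frames in order, giving each exactly $L+\gamma$ steps.

On every common qubit, an $X$-check $a$ precedes a $Z$-check $b$ if and only if $\kappa(a)\le\kappa(b)$. By Lemma~\ref{lem:consistent}, the schedule is valid. A qubit spans at most $Kg$ frames, a check at most $k+g$, and the whole schedule at most $Kg+k$. The three bounds follow from
\[
KgL\le d+4KL,\qquad kL\le w+L,\qquad gL\le d/K+4L=O(\eps\Delta).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rounds}]
Take the schedule of Lemma~\ref{lem:span}, and let $\Pi\le\Delta+O(\eps\Delta)$ be its largest span. Run round $\rho$ with a delay of $(\rho-1)\Pi$. At each qubit and at each ancilla, all gates of one round then precede all gates of the next, so there are no collisions.

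Two checks of the same round satisfy \eqref{eq:parity} by Lemma~\ref{lem:span}. Two checks of different rounds satisfy it because the earlier one comes first on all common qubits. The total depth is at most $w+d+O(\eps\Delta)+(R-1)\Pi$.
\end{proof}

\section{Extensions and Corollaries}

\subsection{General Stabilizer Codes}

We need the packet routing theorem of Leighton, Maggs, and Rao \cite{LMR94}. Suppose that packets follow prescribed paths in a network, that no path repeats an edge or has more than $h$ edges, and that no edge lies on more than $c$ paths. Then all packets can be delivered in $O(c+h)$ steps, where in each step a packet crosses at most one edge and an edge carries at most one packet.

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Fix any linear order of the checks. Create a directed edge $e_a$, with its own two endpoints, for each check $a$. Each qubit $u$ becomes a packet that crosses the edges $e_a$ with $u\in a$ in the fixed order. Between two consecutive such edges, it uses a new path of length two that belongs to it alone.

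Each route has at most $3d$ edges, and each edge lies on at most $w$ routes. So the packets can be delivered in $O(w+d)$ steps. Let $t(a,u)$ be the step in which packet $u$ crosses $e_a$. Gates at the same check or the same qubit get different times. On every qubit the checks appear in the fixed order, so Lemma~\ref{lem:consistent} shows that $t$ is valid.
\end{proof}

\subsection{Low Qubit Degree}

When $d$ is much smaller than $w$, it is better to determine the batch of each qubit one bit at a time.

\begin{corollary}
Every CSS $(w,d)$-code with $w>d$ has $\lambda\le w+O(d\log(2w/d))$.
\end{corollary}
\begin{proof}
By the Beck--Fiala theorem \cite{BF81}, if each element lies in at most $d$ sets, then the elements can be split into two parts whose sizes within each set differ by less than $2d$. Let $h=\lceil\log_2(w/d)\rceil$, and split the qubits recursively in this way for $h$ levels, with the checks as sets.

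If a check has $m$ qubits in a part, then it has at most $m/2+d$ in either child. By induction, it has at most $w/2^j+2d$ qubits in each part of level $j$. Take the $k=2^h$ final parts, in left-to-right order, as batches. The batches before $Q_i$ form a disjoint union of at most $h$ parts of various levels, and so do the batches after it. Lemma~\ref{lem:batch} thus applies with $\ell=3d$ and $\alpha_i+\beta_i\le w+4dh$, and gives $\lambda\le w+4dh+6d$.
\end{proof}

\subsection{Independent Checks and Good Codes}\label{sec:good}

The code of Section~\ref{sec:lower} has redundant checks and small distance. Neither feature is needed for the lower bound.

\begin{corollary}
For every sufficiently large $\Delta$, there is an infinite family of CSS codes with independent checks, constant rate, linear distance, and Tanner degree at most $\Delta$, all of which have $\lambda\ge2\Delta-O(\Delta^{5/6}\log^{1/6}\Delta)$.
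\end{corollary}
\begin{proof}
Start with the code of Section~\ref{sec:wrapup} for $w=d=\Delta$. Extend each check $c$, with its own Pauli type, to a new private qubit $q_c$. For each original qubit $u$, add a $Z$-check on $u$ and on all $q_a$ such that $a$ is an $X$-check containing $u$. The added check meets each $X$-check in zero or two qubits, so all checks commute. It has weight $M+1$, and all weights and degrees are at most $\Delta$.

The checks are independent. Indeed, a nonempty product of $X$-checks acts on their private qubits. A product of $Z$-checks that involves some $b_{ij}$ acts on $q_{b_{ij}}$. A nonempty product of added checks alone acts on the corresponding original qubits. There are as many checks as qubits, so this block encodes no logical qubit.

Now take the disjoint union of the block with a family of asymptotically good CSS codes of constant Tanner degree \cite{PK22}, from which we delete redundant checks. The dimension and distance are those of the good codes, and the length grows by an amount that depends only on $\Delta$. Any two of the original checks anticommute on the same qubits as before. So a valid schedule of the union restricts to a valid schedule of the original code, and Theorem~\ref{thm:lower} applies.
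\end{proof}

\end{document}
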